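\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{MThm}{Theorem}
\renewcommand{\theMThm}{\Alph{MThm}}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\bar}{\overline}
\renewcommand{\tilde}{\widetilde}
\newcommand{\C}{\mathbb C}
\newcommand{\dee}{\partial}
\newcommand{\vf}[1]{\frac{\dee}{\dee #1}}
\newcommand{\w}{\wedge}
\newcommand{\lma}{\langle\!\langle}
\newcommand{\rma}{\rangle\!\rangle}
\numberwithin{equation}{section}

\begin{document}
\title[Sums of CR functions without circular symmetry]{Sums of CR functions without circular symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On circular hypersurfaces in $\C^2$, Barrett and Grundmeier used products of three vector fields to detect sums of CR functions from two competing structures. We determine what happens without circular symmetry. For projectively dual structures their global characterization extends to all compact strongly $\C$-convex hypersurfaces, in every dimension. For conjugate structures it holds on a compact strongly pseudoconvex hypersurface in $\C^2$ exactly when some holomorphic vector field is transverse to the hypersurface. This forces the hypersurface to be $S^3$, $S^1\times S^2$ or $T^3$, and it can fail arbitrarily $\mathcal C^0$-close to the round sphere.
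\end{abstract}

\maketitle

\section{Introduction}

Bedford \cite{Bed} showed that the boundary values of pluriharmonic functions on the ball form the common null space of certain products of three tangential vector fields. Such boundary values are sums of a CR function and a conjugate-CR function. A strongly $\C$-convex hypersurface also has a projective dual CR structure \cite{Bar}, and one may ask in the same way which functions are sums of a CR function and a dual-CR function.

Barrett and Grundmeier \cite{BG1} treated both problems for circular hypersurfaces in $\C^2$. In each case two third-order equations are needed locally, while one suffices on a compact hypersurface. They later removed circularity from the local projective result, and gave local second-order equations in higher dimensions \cite{BG2}. On general hypersurfaces the conjugate problem has been solved in terms of covariant derivatives by Lee \cite{Lee} and Takeuchi \cite{Tak}. Their operators contain a torsion term, and their results do not decide whether a product of vector fields can be used (see \S\ref{SS:other}).

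We settle this question, and we prove the global projective result in all dimensions. Throughout, functions are smooth and complex-valued, vector fields are complex, and $S\subset\C^n$, $n\ge2$, is a smooth connected strongly pseudoconvex hypersurface with defining function $\rho$. We write $\rho_j=\dee\rho/\dee z_j$. If $S$ is compact, $\Omega$ is the domain it bounds, and a \emph{pluriharmonic boundary value} is the restriction to $S$ of a function smooth on $\bar\Omega$ and pluriharmonic on $\Omega$.

A \emph{transverse CR field} is a vector field $Z=\sum Z_j\,\dee/\dee z_j$ along $S$ whose coefficients are CR and for which $Z\rho$ has no zeros. For compact $S$ this is a holomorphic vector field on $\Omega$, smooth on $\bar\Omega$, whose complex orbits are transverse to $S$.

\begin{MThm}\label{T:A}
For $S\subset\C^2$ the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $S$ carries a transverse CR field.
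\item There are nowhere-vanishing tangential vector fields $X,Y$ such that:
\begin{enumerate}[\upshape(a)]
\item on each open subset of $S$, the null space of $X$ is the space of CR functions and that of $Y$ is the space of conjugate-CR functions;
\item if $S$ is compact, the null space of $XXY$ is the space of pluriharmonic boundary values;
\item on each open subset of $S$, the solutions of $XXYu=0=\bar{XXY}u$ are exactly the functions that are locally sums of a CR and a conjugate-CR function.
\end{enumerate}
\item Some product $V_1V_2V_3$ of nowhere-vanishing tangential vector fields annihilates all pluriharmonic polynomials.
\end{enumerate}
\end{MThm}

The fields $X,Y$ are given explicitly in \eqref{E:XY}. The Euler field $\sum z_j\,\dee/\dee z_j$ is transverse precisely when
\begin{equation}\label{E:0}
\text{every complex tangent hyperplane of $S$ misses the origin.}
\end{equation}
So Theorem \ref{T:A} applies to all strictly starshaped and all compact strongly $\C$-convex hypersurfaces. When (i) fails, an explicit third-order determinant takes the place of $XXY$; this works in every dimension (Theorem \ref{T:P}).

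Under \eqref{E:0} put $w_j=\rho_j/\sum_kz_k\rho_k$. There are unique tangential fields $X_{jk},T_{jk}$ that act on polynomials in $(z,w)$ as
\begin{equation}\label{E:XT}
X_{jk}=z_k\vf{w_j}-z_j\vf{w_k},\qquad T_{jk}=w_k\vf{z_j}-w_j\vf{z_k}
\end{equation}
(see \S\ref{S:proj}). Call $g$ \emph{dual-CR} if all $T_{jk}g$ vanish. For strongly $\C$-convex $S$ this is the notion used in \cite{BG1,BG2}. Set
\[
\Box=\sum_{j<k}T_{jk}X_{jk},\qquad \Box'=\sum_{j<k}X_{jk}T_{jk}.
\]

\begin{MThm}\label{T:B}
Let $S\subset\C^n$ be compact, enclose the origin, and satisfy \eqref{E:0}. (The last condition is automatic if $S$ is strongly $\C$-convex.)
\begin{enumerate}[\upshape(a)]
\item A function $u$ on $S$ is the sum of a CR function and a dual-CR function if and only if
\begin{equation}\label{E:B}
X_{jk}X_{jk}T_{jk}u=0\qquad(1\le j<k\le n).
\end{equation}
\item If $S$ is strongly $\C$-convex, this is also equivalent to the single equation $\Box\Box'u=0$.
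\end{enumerate}
\end{MThm}

The last main result shows that circularity cannot simply be deleted in the conjugate case.

\begin{MThm}\label{T:C}
Let $S\subset\C^2$ be compact.
\begin{enumerate}[\upshape(a)]
\item If the conditions of Theorem \ref{T:A} hold, then $S$ is diffeomorphic to $S^3$, $S^1\times S^2$ or $T^3$. All three occur.
\item An arbitrarily $\mathcal C^0$-small isotopy through strongly pseudoconvex hypersurfaces takes $S$ to a hypersurface on which these conditions fail.
\end{enumerate}
\end{MThm}

Sections \ref{S:conj} and \ref{S:proj} set up the conjugate and projective problems. Theorems \ref{T:B}, \ref{T:A} and \ref{T:C} are proved in \S\ref{S:B}, \S\ref{S:A} and \S\ref{S:C}, respectively, and \S\ref{S:further} examines the hypotheses.

\section{Conjugate structures}\label{S:conj}

\subsection{Results on the ball}
Let
\[
L_{jk}=\rho_k\vf{z_j}-\rho_j\vf{z_k}.
\]
On the unit sphere, with $\rho=|z|^2-1$, we have $w=\bar z$, $T_{jk}=L_{jk}$ and $X_{jk}=\bar L_{jk}$.

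\begin{Thm}[\cite{Bed}]\label{T:Bed}
The pluriharmonic boundary values on the unit sphere of $\C^n$ are the solutions of $\bar L_{jk}\bar L_{jk}L_{jk}u=0$, $j<k$.
\end{Thm}

The local counterpart is due to Audibert; both results are presented in \cite[\S18.3]{Rud}.

\subsection{Other results}\label{SS:other}
Local equations on general hypersurfaces go back to Bedford and Federbush \cite{BF}. On a three-dimensional CR manifold, Lee \cite{Lee} characterized the functions that are locally real parts of CR functions by $u_{\bar1}{}^{\bar1}{}_1+iA_{11}u^1=0$. The divergence of this expression is the CR Paneitz operator \cite{GL}. Takeuchi \cite{Tak} proved that in the compact embeddable case its null space consists of CR pluriharmonic functions, and that these extend pluriharmonically.

The case $n=2$ of Theorem \ref{T:P} below therefore follows from \cite{Lee,Tak}. We give a short direct proof which, like Takeuchi's, rests on Stokes' theorem in $\Omega$. Theorem \ref{T:B}(b) is a projective counterpart of his description of the null space.

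\subsection{An operator for every hypersurface}
The forms $dz_1,\dots,dz_n$ give a basis for the annihilator of $T^{0,1}S$. Call $\omega=\sum f_j\,dz_j$ a \emph{CR form} if the $f_j$ are CR. For $V\in T^{0,1}S$ we have
\begin{equation}\label{E:iota}
\iota_V\,d\Big(\sum f_j\,dz_j\Big)=\sum(Vf_j)\,dz_j,
\end{equation}
so a closed $1$-form annihilating $T^{0,1}S$ is a CR form.

We use two standard facts about a bounded strongly pseudoconvex domain $\Omega$. First, by Morse theory, $\bar\Omega$ has the homotopy type of a complex of dimension at most $n$, its boundary $S$ is connected, and $\pi_1(S)\to\pi_1(\bar\Omega)$ is onto. Second, CR functions on $S$ extend to holomorphic functions smooth on $\bar\Omega$.

Writing $L=L_{jk}$, define
\[
P_{jk}u=\det\begin{pmatrix}
\rho_j&\rho_k&Lu\\
\bar L\rho_j&\bar L\rho_k&\bar LLu\\
\bar L\bar L\rho_j&\bar L\bar L\rho_k&\bar L\bar LLu
\end{pmatrix}.
\]
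The Levi form of $L$ is $\lambda=\rho_k\bar L\rho_j-\rho_j\bar L\rho_k$, which has no zeros on $S_{jk}=\{p\in S:L(p)\ne0\}$. Hence there are unique functions $f_j^k,f_k^j$ on $S_{jk}$ with
\begin{equation}\label{E:f}
Lu=\rho_kf_j^k-\rho_jf_k^j,\qquad \bar LLu=(\bar L\rho_k)f_j^k-(\bar L\rho_j)f_k^j.
\end{equation}

\begin{Lem}\label{L:W}
On an open subset of $S_{jk}$, we have $P_{jk}u=0$ if and only if $Lu=\rho_kf-\rho_jg$ with $\bar Lf=\bar Lg=0$. In that case $f=f_j^k$ and $g=f_k^j$.
\end{Lem}

\begin{proof}
Given such $f,g$, the third column of the matrix is a combination of the first two, and $f,g$ solve \eqref{E:f}. Conversely, applying $\bar L$ to \eqref{E:f} gives
\[
\rho_k\bar Lf_j^k-\rho_j\bar Lf_k^j=0,\qquad
(\bar L\rho_k)\bar Lf_j^k-(\bar L\rho_j)\bar Lf_k^j=-\lambda^{-1}P_{jk}u .
\]
If $P_{jk}u=0$, then $\bar Lf_j^k=\bar Lf_k^j=0$.
\end{proof}

\begin{Lem}\label{L:ext}
Let $S$ be compact. If $du$ agrees on $T^{1,0}S$ with a closed holomorphic $1$-form $\omega$ on $\Omega$ that is smooth on $\bar\Omega$, then $u$ is a pluriharmonic boundary value.
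\end{Lem}

\begin{proof}
The conjugate of $du-\omega$ is closed on $S$ and annihilates $T^{0,1}S$. It is thus a CR form, and extends to a holomorphic form $\omega'$. The coefficients of $d\omega'$ vanish on $S$, so $d\omega'=0$. The closed form $\omega+\bar{\omega'}$ is exact on $S$, hence on $\bar\Omega$. A suitable primitive is a pluriharmonic extension of $u$.
\end{proof}

\begin{Thm}\label{T:P}
On any compact $S\subset\C^n$, the pluriharmonic boundary values are the solutions of $P_{jk}u=0$, $j<k$.
\end{Thm}

\begin{proof}
If $U$ is a pluriharmonic extension of $u$, then Lemma \ref{L:W} applies with $f=\dee U/\dee z_j$ and $g=\dee U/\dee z_k$, and $P_{jk}u=0$. We prove the converse.

Let $n=2$. By Lemma \ref{L:W} there is a CR form $\omega$ with $\omega(L)=Lu$. Extend it holomorphically to $\Omega$. On $S$ we have $(du-\omega)\w d\bar z_1\w d\bar z_2=0$, because all three factors annihilate $L$. Thus
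\[
\int_\Omega d\omega\w\bar{d\omega}=\int_S\omega\w\bar{d\omega}=\int_Sdu\w\bar{d\omega}=0 .
\]
As $d\omega$ has type $(2,0)$, it vanishes, and Lemma \ref{L:ext} applies.

Let $n>2$. If a plane $\Pi$ parallel to the $(z_j,z_k)$-plane is transverse to $S$, the case $n=2$ gives a pluriharmonic extension $U^\Pi$ of $u$ to $\Pi\cap\Omega$. By Lemma \ref{L:W}, $\dee U^\Pi/\dee z_j=f_j^k$ on $\Pi\cap S$.

The function $\rho_j$ cannot vanish on an open subset of $S$, since $\dee/\dee z_j$ would be a null vector of the Levi form there. By Sard's theorem there is therefore a dense set of points $p\in S$ at which no $\rho_j$ vanishes and through which all coordinate planes are transverse to $S$. For such $p$, the extensions to the $(z_j,z_k)$- and $(z_j,z_m)$-planes through $p$ agree on the common $z_j$-line, where they are harmonic with equal boundary values. Hence $f_j^k(p)=f_j^m(p)$.

By continuity the $f_j^k$ patch to a smooth function $f_j$ on $\bigcup_{k\ne j}S_{jk}=S$. It is annihilated by all $\bar L_{jk}$. These span $T^{0,1}S$ where $\rho_j\ne0$, so $f_j$ is CR. The holomorphic extension $\omega$ of $\sum f_j\,dz_j$ restricts to the closed form $\dee U^\Pi$ on each transverse coordinate plane, so $d\omega=0$. By \eqref{E:f}, Lemma \ref{L:ext} applies again.
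\end{proof}

\section{Projective dual structures}\label{S:proj}

In this section and the next, $S$ is as in Theorem \ref{T:B}, and ``polynomial'' means polynomial in $(z,w)$. For compact strongly $\C$-convex $S$, the complex tangent hyperplanes miss $\Omega$, and $\bar\Omega$ is polynomially convex \cite[Ch.~2]{APS}.

\subsection{The incidence quadric}
As in \cite[\S4]{BG2}, we map $S$ by $z\mapsto(z,w(z))$ into
\[
Q=\Big\{(z,w)\in\C^{2n}: z\cdot w=\sum z_jw_j=1\Big\}.
\]
The map $V\mapsto(Vz,Vw)$ is an isomorphism from $\C\otimes T_pS$ to the holomorphic tangent space of $Q$. Indeed, the dimensions agree; if $Vz=0$ then $V\in T^{0,1}S$; and if also $Vw=0$ then $V$ is null for the Levi form. So the image of $S$ is totally real, and \eqref{E:XT} defines vector fields on $S$ whose linear and bracket relations may be computed on $Q$.

In particular, the $X_{jk}$ commute and span $T^{0,1}S$, and
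\begin{align}
z_mX_{jk}+z_jX_{km}+z_kX_{mj}&=0,\label{E:Xrel}\\
w_mT_{jk}+w_jT_{km}+w_kT_{mj}&=0.\label{E:Trel}
\end{align}
The vector field $\Upsilon=(\Box'-\Box)/(n-1)$ satisfies $\Upsilon z=-z$ and $\Upsilon w=w$. Together with the $X_{jk}$ and $T_{jk}$ it spans $\C\otimes TS$. From $[\Upsilon,X_{jk}]=-2X_{jk}$ and $[\Upsilon,T_{jk}]=2T_{jk}$ we see that $\Box$ and $\Box'$ commute.

No $z_k$ vanishes on an open subset of $S$. Since $X_{jk}w_j=z_k$ for $j\neq k$, neither does any $w_j$.

\begin{Lem}\label{L:sc}
$S$ is simply-connected.
\end{Lem}

\begin{proof}
By \eqref{E:0} the projection $S\to\mathbb{CP}^{n-1}$ is a submersion, hence a fiber bundle. Its fibers are connected because $S$ is connected and the base is simply-connected. So each complex line through $0$ meets $S$ in one Jordan curve, which surrounds $0$. The inclusion $S\subset\C^n\setminus\{0\}$ is thus a homotopy equivalence on fibers, and induces an isomorphism on $\pi_1$.
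\end{proof}

\subsection{The pairing}
Put $\theta=\sum w_j\,dz_j$ and $\nu=\theta\w(d\theta)^{n-1}$. On $S$ the form $\theta$ is a nonzero multiple of a contact form, so $\nu$ has no zeros. We use the bilinear pairing
\[
\lma u,v\rma=\int_Suv\,\nu
\]
of \cite{APS,Bar,BG1}. The next two lemmas extend the tools used in \cite[\S4]{BG1}.

\begin{Lem}\label{L:parts}
If $V$ is one of the $X_{jk}$ or $T_{jk}$, then $\lma Vu,v\rma=-\lma u,Vv\rma$.
\end{Lem}

\begin{proof}
On $\C^{2n}$ we have $d(z\cdot w)\w\nu=\frac1n(z\cdot w)(d\theta)^n$. The linear field $V$ preserves $z\cdot w$ and, being trace-free, the volume form $(d\theta)^n$. Hence it preserves the holomorphic top-degree form $\nu$ on $Q$, that is, $d\,\iota_V\nu=0$ on $Q$. This identity pulls back to $S$. There $V(uv)\,\nu=d(uv\,\iota_V\nu)$, and Stokes' theorem applies.
\end{proof}

\begin{Lem}\label{L:Leray}
If $f$ is CR and $\lma f,p\rma=0$ for all polynomials $p$, then $f=0$.
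\end{Lem}

\begin{proof}
For $\zeta$ near $0$, the function $w\cdot(z-\zeta)=1-\zeta\cdot w$ has no zeros on $S$. By the Cauchy--Fantappi\`e formula \cite[Ch.~IV]{Ran}, the holomorphic extension of $f$ satisfies $f(\zeta)=c_n\lma f,(1-\zeta\cdot w)^{-n}\rma$. Expanding in powers of $\zeta$ shows that it vanishes near $0$, hence on $\Omega$.
\end{proof}

\section{Proof of Theorem \ref{T:B}}\label{S:B}

We first transfer Bedford's theorem from the sphere to $S$, at the level of pairings with polynomials. We then show that these pairings determine the functions that arise.

Let $\mathcal D$ be the algebra of formal expressions in the multiplication operators $z_j,w_j$ and the fields $X_{jk},T_{jk}$. Each $E\in\mathcal D$ acts on functions on $S$, on functions on the unit sphere, and on polynomials, compatibly with restriction. Define $E^t$ by reversing all products and changing the sign of each vector field. By Lemma \ref{L:parts}, $\lma Eu,v\rma=\lma u,E^tv\rma$ on both hypersurfaces.

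\begin{Lem}\label{L:transfer}
Let $D_1,\dots,D_r\in\mathcal D$ be constant-coefficient expressions in the $X_{jk}$ and $T_{jk}$, and let $E\in\mathcal D$. Suppose that, on the unit sphere, $E$ annihilates each polynomial annihilated by all the $D_i$. If all $D_iu$ vanish on $S$, then $\lma Eu,p\rma=0$ on $S$ for every polynomial $p$.
\end{Lem}

\begin{proof}
Choose $d\ge\deg E^tp$, and let $\mathcal A$ be the space of restrictions to the sphere of polynomials of degree at most $d$. This finite-dimensional space is preserved by $D_i$, by $D_i^t$, and by conjugation. On the sphere $\nu$ is a constant multiple of surface measure, so the pairing is nondegenerate on $\mathcal A$.

By hypothesis $E^tp$ is orthogonal to $\bigcap\ker D_i|_{\mathcal A}=(\sum D_i^t\mathcal A)^\perp$. So there are polynomials $p_i$ with
\[
E^tp=\sum D_i^tp_i
\]
on the sphere. The sphere is maximally totally real in the connected complex manifold $Q$. Hence this polynomial identity holds on $Q$, and therefore on $S$. On $S$ we now have $\lma Eu,p\rma=\sum\lma D_iu,p_i\rma=0$.
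\end{proof}

Let $\mathcal N_0$ be the space of functions on $S$ that are annihilated, for some $N$, by all products of $N$ of the fields $X_{jk}$. Put $q=w_1\cdots w_n$ and
\[
\mathcal N=\{v: q^Mv\in\mathcal N_0\text{ for some }M\ge0\}.
\]

\begin{Lem}\label{L:N}
The space $\mathcal N$ is preserved by $\mathcal D$. If $v\in\mathcal N$ and $\lma v,p\rma=0$ for all polynomials $p$, then $v=0$.
\end{Lem}

\begin{proof}
Each generator of $\mathcal D$ is killed by three successive commutators with fields $X_{jk}$. By the Leibniz rule, $\mathcal D$ preserves $\mathcal N_0$. It then preserves $\mathcal N$, since $q^{M+1}Vv=qV(q^Mv)-M(Vq)q^Mv$ for a vector field $V$.

For the second claim we may assume $v\in\mathcal N_0$, since $q\ne0$ on a dense set. We use induction on $N$. By Lemma \ref{L:parts} each $X_{jk}v$ is again orthogonal to all polynomials, so it vanishes by the inductive hypothesis. Thus $v$ is CR, and $v=0$ by Lemma \ref{L:Leray}.
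\end{proof}

\begin{Lem}\label{L:nil}
If $u$ satisfies \eqref{E:B}, then each $a_{jk}=T_{jk}u$ lies in $\mathcal N$.
\end{Lem}

\begin{proof}
Fix $j\ne k$. For $m\ne j,k$ let $b=w_ma_{jk}$. Then $X_{jk}^2b=0$. By \eqref{E:Trel} we also have $b=-w_ja_{km}-w_ka_{mj}$, where $X_{km}^2$ kills the first term and $X_{mj}^2$ kills the second. So $X_{km}^2b$ is annihilated by both $X_{jk}^2$ and $X_{mj}^2$. Now \eqref{E:Xrel} gives
\[
z_j^3X_{km}^5b=-(z_mX_{jk}+z_kX_{mj})^3X_{km}^2b=0,
\]
whence $X_{km}^5b=0$.

It follows that $c=a_{jk}\prod_{m\ne j,k}w_m$ is annihilated by $X_{km}^5$ for every $m\ne k$, including $m=j$. Where $z_k\neq0$, \eqref{E:Xrel} expresses every $X_{lm}$ as a combination of these $n-1$ commuting fields with CR coefficients. So every product of $4(n-1)+1$ fields $X_{lm}$ annihilates $c$ on a dense set, and hence on $S$. Thus $qa_{jk}=w_jw_kc\in\mathcal N_0$.
\end{proof}

For any function $u$ define
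\[
\omega_u=\sum_j(F_ju)\,dz_j,\qquad F_j=\sum_kz_kT_{jk}-\frac{w_j}{n-1}\,\Box' .
\]
Evaluating $d\omega_u$ on pairs of fields taken from $X_{jk},T_{jk},\Upsilon$ gives finitely many functions $E_\alpha u$. Each $E_\alpha$ belongs to the left ideal $\sum\mathcal D\,T_{jk}$ and does not depend on $S$.

\begin{Lem}\label{L:E}
A function $u$ is the sum of a CR function and a dual-CR function if and only if all $E_\alpha u$ vanish. Such sums satisfy \eqref{E:B}.
\end{Lem}

\begin{proof}
Let $u=f+g$ be such a sum. Then $df=\sum f_j\,dz_j$ is a CR form, and
\[
T_{jk}u=w_kf_j-w_jf_k,\qquad X_{jk}T_{jk}u=-z_jf_j-z_kf_k .
\]
This gives \eqref{E:B}. It also gives $F_ju=f_j$, so $\omega_u=df$ is closed.

Conversely, if $\omega_u$ is closed, then $\omega_u=df$ by Lemma \ref{L:sc}, and $f$ is CR. By \eqref{E:Trel},
\[
T_{jk}f=w_kF_ju-w_jF_ku=\sum_mz_mw_m\,T_{jk}u=T_{jk}u,
\]
so $u-f$ is dual-CR.
\end{proof}

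\begin{proof}[Proof of Theorem \ref{T:B}(a)]
Necessity is part of Lemma \ref{L:E}. Suppose \eqref{E:B} holds. By Theorem \ref{T:Bed} and Lemma \ref{L:E}, the hypothesis of Lemma \ref{L:transfer} is satisfied with the operators $X_{jk}X_{jk}T_{jk}$ as the $D_i$ and with $E=E_\alpha$. So $E_\alpha u$ is orthogonal to all polynomials. By Lemmas \ref{L:nil} and \ref{L:N} it lies in $\mathcal N$, and therefore vanishes. Lemma \ref{L:E} gives the decomposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:B}(b)]
The operator $\Box\Box'=\Box'\Box$ annihilates CR functions and dual-CR functions. On the sphere, $\Box$ and $\Box'$ are commuting self-adjoint operators on the polynomials of degree at most $d$. Their null spaces consist of CR and conjugate-CR functions, respectively, and the null space of the product is the sum of the two. So by Lemma \ref{L:transfer}, if $\Box\Box'u=0$ on $S$ then each $E_\alpha u$ is orthogonal to all polynomials.

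It remains to show that the uniform closure $A$ of the polynomials on $\Gamma=\{(z,w(z)):z\in S\}$ is all of $\mathcal C(\Gamma)$. For $\zeta\in\Omega$ the function $1-\zeta\cdot w$ has no zeros on $\Gamma$. The set of $\zeta\in\Omega$ for which it is invertible in $A$ is open and closed and contains $0$, so it is all of $\Omega$. A point $(a,b)$ of the polynomial hull of $\Gamma$ therefore satisfies $\zeta\cdot b\ne1$ for all $\zeta\in\Omega$. It also satisfies $a\cdot b=1$ and $a\in\bar\Omega$. Hence $a\in S$ and the hyperplane $\{\zeta\cdot b=1\}$ is tangent to $S$ at $a$, so $b=w(a)$.

Thus $\Gamma$ is polynomially convex and totally real. By \cite{HW} and the Oka--Weil theorem, $A=\mathcal C(\Gamma)$.
\end{proof}

\section{Proof of Theorem \ref{T:A}}\label{S:A}

Write $L=L_{12}$ and $\lambda=\rho_2\bar L\rho_1-\rho_1\bar L\rho_2$. Clearly (ii) implies (iii).

\begin{proof}[Proof that \textup{(i)} implies \textup{(ii)}]
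We replace the Euler field in the construction of \cite{BG1} by the given field $Z$. Set $w_j=\rho_j/Z\rho$ and
\begin{equation}\label{E:XY}
X=\frac{(Z\rho)^2}{\lambda}\,\bar L,\qquad Y=\frac1{Z\rho}\,L .
\end{equation}
Statement (a) is clear. We have $Z_1w_1+Z_2w_2=1$, hence $Z_1Xw_1+Z_2Xw_2=0$. Also $w_2Xw_1-w_1Xw_2=1$. Therefore $Xw_1=Z_2$ and $Xw_2=-Z_1$.

So $XX$ annihilates $w_2f_1-w_1f_2$ whenever $f_1,f_2$ are CR. Conversely, if $XXv=0$, then $v$ has this form with the CR functions $f_1=Z_2v-w_1Xv$ and $f_2=-Z_1v-w_2Xv$. Taking $v=Yu$, we see that $XXYu=0$ if and only if $Lu=\omega(L)$ for a CR form $\omega$. Statement (b) now follows from Lemma \ref{L:W} and Theorem \ref{T:P}. We also see that $XXY$, and hence its conjugate, annihilates CR functions and conjugate-CR functions.

To finish (c), suppose $XXYu=0=\bar{XXY}u$. There are CR forms $\omega,\omega'$ such that $du-\omega-\bar{\omega'}$ annihilates $L$ and $\bar L$. It thus equals $c\vartheta$, where $\vartheta$ is a contact form and $c$ is a function. Apply $d$ and evaluate on $(L,\bar L)$; by \eqref{E:iota} we get $c=0$. Then $d\omega=-d\bar{\omega'}$ is killed by contraction with both $L$ and $\bar L$, so it vanishes. Locally $\omega=df$ with $f$ CR, and $L(u-f)=0$.
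\end{proof}

\begin{proof}[Proof that \textup{(iii)} implies \textup{(i)}]
For $\xi\in\C^2$ let $\ell_i=V_i(\xi\cdot z)$, regarded as a linear form in $\xi$ with coefficients in $\mathcal C^\infty(S)$. It vanishes at a point exactly when $V_i$ is a multiple of $\bar L$ there. The product $V_1V_2V_3$ annihilates $e^{\xi\cdot z}$, and sorting by degree in $\xi$ gives
\begin{equation}\label{E:ell}
\ell_1\ell_2\ell_3=0,\qquad V_1(\ell_2\ell_3)+\ell_1V_2\ell_3=0,\qquad V_1V_2\ell_3=0 .
\end{equation}
The same equations hold for the conjugate fields.

Say that a field has type $L$ or $\bar L$ where it is a multiple of $L$ or $\bar L$. If $V_i$ has type $L$ on an open set, then $\ell_i$ and $\bar L\ell_i$ are linearly independent there, because $\lambda\ne0$. This gives two rules, valid on any open set.

\emph{Rule 1. If $V_1$ has type $\bar L$ and one of $V_2,V_3$ has type $L$, then the other has type $\bar L$.} Let $\ell$ be the form belonging to the field of type $L$, and $\ell'$ the form belonging to the other. By \eqref{E:ell}, $\ell'\bar L\ell=-\ell\bar L\ell'$. So $\ell$ divides $\ell'$, say $\ell'=c\ell$. Then $2c\bar L\ell+(\bar Lc)\ell=0$, and $c=0$.

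\emph{Rule 2. If $(V_2,V_3)$ has types $(\bar L,L)$, then $V_1$ has type $\bar L$.} Indeed, \eqref{E:ell} then gives $\ell_1V_2\ell_3=0$.

By the first equation in \eqref{E:ell} and its conjugate, at each point one $V_i$ has type $\bar L$ and another has type $L$. The six possibilities define closed sets covering $S$, so the union of their interiors is dense. On each interior $(V_2,V_3)$ has types $(\bar L,L)$ or $(L,\bar L)$, either by definition or by Rule 1 or its conjugate. By Rule 2 and its conjugate, $(V_1,V_2,V_3)$ then has types $(\bar L,\bar L,L)$ or $(L,L,\bar L)$. These two conditions define disjoint closed sets, so one of them holds on all of $S$. After conjugating, we may assume it is the first.

Write $V_2=a\bar L$ and $V_3=bL$. By the last equation in \eqref{E:ell} the functions $Z_j=V_2V_3z_j$ are CR, and $Z_1\rho_1+Z_2\rho_2=-ab\lambda$ has no zeros.
\end{proof}

\section{Proof of Theorem \ref{T:C}}\label{S:C}

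We take $\rho$ strictly plurisubharmonic near $\bar\Omega$.

\subsection{The topology of $S$}
Holomorphic vector fields transverse to spheres, and to some other special boundaries, have been studied in \cite{Ito,BS}. For general $S$ we use the following consequence of the classification of transversely holomorphic flows.

\begin{Thm}[Brunella \cite{Bru}, Ghys \cite{Ghy}]\label{T:BrGh}
Let a closed connected oriented $3$-manifold carry a transversely holomorphic flow without fixed points. Then either the orbits form a Seifert fibration, or the manifold is $S^3$, a lens space, $S^1\times S^2$, $T^3$, or a torus bundle over $S^1$ with hyperbolic monodromy.
\end{Thm}

Two entries of this list are known not to embed in $S^4$ (see \cite{CH}); we recall why. Lens spaces other than $S^3$ are excluded by Hantzsche's theorem that the torsion of $H_1$ must have the form $G\oplus G$. A hyperbolic torus bundle in $S^4$ has $b_1=1$, so by Alexander duality one side $W$ is a rational homology circle. By \cite{Mil}, the infinite cyclic cover $\tilde W$ satisfies three-dimensional Poincar\'e--Lefschetz duality over $\mathbb Q$. The kernel of $H_1(T^2;\mathbb Q)\to H_1(\tilde W;\mathbb Q)$ is then a line invariant under the monodromy, which is impossible.

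\begin{proof}[Proof of Theorem \ref{T:C}(a)]
On a Reinhardt hypersurface with invariant $\rho$, the functions $z_1\rho_1$ and $z_2\rho_2$ are real. They have no common zero, since $\rho_j=0$ where $z_j=0$. So $z_1\,\dee/\dee z_1+iz_2\,\dee/\dee z_2$ is transverse. The three manifolds are thus realized by the sphere and by
\[
(\log|z_1|)^2+|z_2|^2=1,\qquad(\log|z_1|)^2+(\log|z_2|)^2=1 .
\]
Now let $Z$ be a transverse CR field on a compact $S$.

\emph{Step 1: perturbing $Z$.} Transversality is preserved under uniformly small changes. By the approximation theorem for strongly pseudoconvex domains \cite[Ch.~VII]{Ran}, we may assume $Z$ is holomorphic near $\bar\Omega$. After adding a small generic constant field, its zeros in $\Omega$ are nondegenerate and finite in number. Put
\[
b(Z)=\sum_{Z(p)=0}\frac{(\operatorname{tr}Z'(p))^2}{\det Z'(p)} .
\]
A small polynomial perturbation can vary $Z'$ freely at one zero while fixing the zero set and the other linear parts. So we may assume that \emph{either $Z$ has no zeros or $b(Z)$ is not real}.

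The orbits of $Z$ cut out on $S$ a transversely holomorphic flow, defined by $\alpha=Z_1\,dz_2-Z_2\,dz_1$. Its Bott invariant is $\int_S\beta\w d\beta$, where $d\alpha=\beta\w\alpha$. This number does not depend on the choice of $\beta$, and is unchanged when $\alpha$ is multiplied by a nowhere-vanishing function \cite[\S3]{GG}. Take $\beta=(\operatorname{div}Z)|Z|^{-2}\sum\bar Z_j\,dz_j$. The Bochner--Martinelli formula for residues \cite[\S5.1]{GH} then gives the Baum--Bott identity
\begin{equation}\label{E:BB}
\int_S\beta\w d\beta=-4\pi^2\,b(Z).
\end{equation}

By Theorem \ref{T:BrGh} and the remarks after it, we need only treat Seifert fibrations. The orbits are then those of a circle action with generator $V$, and the quotient $B$ is a compact one-dimensional complex orbifold. If $B$ is a sphere with at most two cone points, then $S$ is $S^3$, $S^1\times S^2$ or a lens space, and we are done. Otherwise $B$ has a conformal metric of constant curvature $\kappa$.

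\emph{Step 2: $Z$ has no zeros and $\kappa=0$.} Rescale $\alpha$ to a form $\alpha_0$ of unit length in this metric. The structure equations give a unique real form $\gamma$ on $S$ with $d\alpha_0=i\gamma\w\alpha_0$, and $d\gamma=\pm\kappa A$, where $A$ is the pullback of the area form. The Bott invariant is therefore the real number $-\int_S\gamma\w d\gamma$. By Step 1 and \eqref{E:BB}, $Z$ has no zeros and this integral vanishes.

Suppose $\kappa\ne0$, and let $\gamma_0$ be the average of $\gamma$ under the circle action. Then $d\gamma_0=d\gamma$, so $\int_S\gamma_0\w A=0$. The function $\gamma_0(V)$ is constant, since its differential is $-\iota_Vd\gamma_0=0$. The constant must be zero, for otherwise $\gamma_0\w A$ would be a volume form. So $\gamma_0$ descends to $B$ and the area form of $B$ is exact, a contradiction.

\emph{Step 3: extending the fibration.} Now $B=(\C/\Lambda)/G$, where $\Lambda$ is a lattice and $G$ is a cyclic group of $m\ge1$ rotations about $0$. Pulling back this orbifold covering gives a connected covering $S'\to S$ with group $G$, and an equivariant circle bundle $\pi\colon S'\to\C/\Lambda$. We have $\pi^*d\zeta=g\alpha$, where $g$ is CR and has no zeros.

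The function $g^m$ descends to $S$. Both it and its reciprocal extend holomorphically, so the extension has no zeros on $\bar\Omega$. Its $m$-th root defines an unbranched covering $\bar{\Omega'}\to\bar\Omega$ with group $G$ and boundary $S'$, to which $g$ extends. The Morse-theoretic facts of \S\ref{S:conj} apply to $\Omega'$ as well.

The holomorphic form $g\alpha$ has no zeros on $\bar{\Omega'}$. It is closed on $S'$, hence on $\Omega'$. Its periods lie in $\Lambda$, because every loop can be pushed into $S'$. So $\pi$ extends to an equivariant holomorphic submersion $\bar{\Omega'}\to\C/\Lambda$, which is a fiber bundle by Ehresmann's theorem. The fiber $F$ has one boundary circle, and by the maximum principle it has no closed components. Thus $F$ is connected.

If $F$ were not a disc, then $\bar{\Omega'}$ would be aspherical, with fundamental group an extension of $\mathbb Z^2$ by a nontrivial finitely generated free group. Such a group has cohomological dimension $3$, since dimensions add in extensions of duality groups \cite{BE}. But $\bar{\Omega'}$ has the homotopy type of a $2$-complex. So $F$ is a disc.

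The group $G$ acts freely on the fiber over $0$, so $m=1$ by Brouwer's theorem. Hence $\bar\Omega$ is a disc bundle over a torus. Its Euler number is the self-intersection number of a closed surface in $\C^2$, which is zero. Therefore $S$ is diffeomorphic to $T^3$.
\end{proof}

\subsection{Small perturbations}

\begin{Lem}\label{L:obs}
Let $h$ be a holomorphic polynomial with $\dee h/\dee z_2\ne0$ on $\Sigma=\{h=0\}$. Suppose that $\Sigma$ is transverse to $S$, that $z_1$ is injective on $\Sigma$, and that $\rho_2=0$ on $\Sigma\cap S$. If $\chi(\Sigma\cap\bar\Omega)<0$, then $S$ carries no transverse CR field.
\end{Lem}

\begin{proof}
Use $z_1$ to identify $\Sigma\cap\Omega$ with a smoothly bounded open set $D\subset\C$. Along $bD$ the function $\bar{\rho_1}$ is an outward normal, so $\rho_1$ has total winding number $-\chi(D)>0$. If $Z$ is a transverse CR field, then $Z\rho=Z_1\rho_1$ on $bD$, with $Z_1$ holomorphic on $D$. By the argument principle, $Z\rho$ has positive total winding number along $bD$.

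On the other hand, $bD$ is the oriented zero set of $h|_S$, so it is null-homologous in $S$. Since $Z\rho$ has no zeros on $S$, that winding number must be zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:C}(b)]
\emph{Step 1: the curve.} After a unitary change of coordinates, a point of $S$ farthest from the origin is $(r,0)$ with $r>0$. Near this point $S$ is strongly convex. So for $t$ slightly less than $r$, the line $z_1=t$ is transverse to $S$ and meets $\bar\Omega$ in a disc. Fix such a $t$. By Sard's theorem, choose $c$ so that $(t,c)\in\Omega$ and the line $z_2=c$ is transverse to $S$. Let $\chi_0$ be the Euler characteristic of $\{z_2=c\}\cap\bar\Omega$.

Take $k>|\chi_0|$ distinct numbers $t_i$ close to $t$, and put
\[
h=(z_2-c)\prod_{i=1}^k(z_1-t_i)-\epsilon
\]
with $\epsilon\ne0$ small. Then $\Sigma=\{h=0\}$ is a graph over the $z_1$-axis, transverse to $S$, on which $\dee h/\dee z_2\ne0$. It arises from our $k+1$ lines by smoothing $k$ nodes, all in $\Omega$. Hence $\chi(\Sigma\cap\bar\Omega)=\chi_0+k-2k<0$.

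\emph{Step 2: tilting $S$ along the curve.} Choose a smooth function $a$ near $\bar\Omega$ that equals $-2\rho_2/(\dee h/\dee z_2)$ on $\Sigma$. We use small parameters $\eta,\mu,\delta\in(0,1)$, chosen in this order. Let $\psi\colon[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[R,\infty)$, with $|x\psi'|+|x^2\psi''|\le\mu$. Such a function exists for large $R=R(\mu)$. Put
\[
H(\zeta)=\psi(|\zeta|/\delta)\,\zeta,\qquad\sigma=\sqrt{|h|^2+\delta^2},\qquad
\tilde\rho=\rho+\eta(\sigma-\delta)+\Re\big(aH(h)\big).
\]
On $\Sigma$ we have $\tilde\rho=\rho$ and $\dee\tilde\rho/\dee z_2=0$.

We check that $\tilde\rho$ is strictly plurisubharmonic on a fixed neighborhood of $\bar\Omega$. Let $v$ be a unit vector and $y=|\dee h(v)|$. In the direction $v$, the complex Hessian of $\rho$ is at least a constant $c_0>0$, and that of $\sigma$ is
\[
\frac{|h|^2+2\delta^2}{4\sigma^3}\,y^2\ge\frac{y^2}{4\sigma}.
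\]
We have $|H|\le R\delta$, the first derivatives of $H$ are bounded by an absolute constant, and $|H_{\zeta\bar\zeta}|\le2\mu(|\zeta|^2+\delta^2)^{-1/2}$. So the Hessian of $\Re(aH(h))$ has absolute value at most
\[
M\Big(R\delta+y+\frac{\mu y^2}{\sigma}\Big)\le MR\delta+\frac{c_0}2+\Big(\frac{M^2}{2c_0}+\frac{M\mu}{\sigma}\Big)y^2,
\]
with $M$ independent of the parameters. This term is supported where $\sigma\le(R+1)\delta$. Choose $\mu$ with $M\mu\le\eta/8$. Then choose $\delta$ so small that $MR\delta<c_0/2$ and $M^2/(2c_0)\le\eta/(8(R+1)\delta)$. The Hessian of $\tilde\rho$ is now positive.

\emph{Step 3: the isotopy.} On a thin closed collar $K$ of $S$, fixed in advance, choose a real vector field $N$ with $N\rho=1$ on $K$ and $Nh=0$ near $\Sigma\cap K$. This is possible by transversality. For small $\delta$ we have $N(H(h))=0$ on $K$, and $|d\sigma|$ is bounded independently of $\delta$. Hence
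\[
N\tilde\rho=1+O(\eta+R\delta)\ \text{ on }K,\qquad\tilde\rho=\rho+O(\eta+R\delta)\ \text{ on }\bar\Omega\cup K .
\]
So $\tilde S=\{\tilde\rho=0\}$ is a graph over $S$ along the flow of $N$, of arbitrarily small height.

All of these estimates persist if we first turn on the term $\eta(\sigma-\delta)$ gradually, and then the term $\Re(aH(h))$. This gives the isotopy. By Lemma \ref{L:obs}, $\tilde S$ carries no transverse CR field.
\end{proof}

\section{Further comments}\label{S:further}

\subsection{Stability}
A transverse CR field on a compact $S$ may be taken holomorphic near $\bar\Omega$, and it then remains transverse to all $\mathcal C^1$-close hypersurfaces. So $\mathcal C^0$ cannot be replaced by $\mathcal C^1$ in Theorem \ref{T:C}(b).

\subsection{Circular hypersurfaces}
Condition \eqref{E:0} enters the arguments of \cite{BG1} through the definition of $w$, and it cannot be omitted even in the circular case. Let $\varphi$ be a strictly subharmonic defining function for a bounded planar domain with two holes. The hypersurface
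\[
(\log|z_1|)^2+\varphi(z_2/z_1)=0
\]
is compact, circular and strongly pseudoconvex. It is the product of a circle and a surface of genus two, so by Theorem \ref{T:C}(a) the conditions of Theorem \ref{T:A} fail.

\subsection{Weakly pseudoconvex hypersurfaces}
Theorem \ref{T:P} does not extend to the convex circular hypersurface $|z_1|^2+|z_2|^4=1$. There $L=2z_2\bar z_2^{\,2}\,\dee/\dee z_1-\bar z_1\,\dee/\dee z_2$, and the smooth function
\[
u=\frac{z_1\bar z_2}{1+|z_2|^2}
\]
satisfies $Lu=\bar z_2^{\,2}=\rho_2/(2z_2)$. By Lemma \ref{L:W}, $P_{12}u=0$ where $z_2\ne0$, and hence everywhere. By the same lemma, a pluriharmonic extension $U$ would have $\dee U/\dee z_1=1/(2z_2)$ on the boundary. So $u$ is not a pluriharmonic boundary value.

\end{document}
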